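\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title{A short proof that the intersection numbers\\ on the moduli space of Higgs bundles vanish}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\subsection{Motivation: harmonic forms and topology}

S-duality led Sen \cite{sen} to predict the dimensions of the spaces of $L^2$ harmonic forms on moduli spaces of magnetic monopoles. Part of such a prediction can be tested without knowing the metric. On a complete Riemannian manifold the map from compactly supported to ordinary cohomology factors through the $L^2$ harmonic forms, so its rank bounds their dimension from below. For monopoles Segal and Selby \cite{segal-selby} found that this bound is Sen's number. Hausel asked the same question about Hitchin's moduli space of Higgs bundles, and showed that there the bound is zero. The aim of this note is to give a short reason for his result.

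\subsection{Statement of the problem}

Fix a compact Riemann surface $\Sigma$ of genus $g\geq 2$, with canonical bundle $K$, and a line bundle $\Lambda$ of degree $1$. Let $\M$ be the moduli space of stable rank $2$ Higgs bundles $(E,\Phi)$ with $\det E\cong\Lambda$ and $\tr\Phi=0$. It is a smooth variety of complex dimension
$$m=6g-6,$$
and the locus $\Phi=0$ is the moduli space $\N$ of stable bundles. We use cohomology with real coefficients. For the following theorem this is equivalent to using rational or complex ones, and we deduce the integral version as well.

\begin{theorem}[Hausel {\cite{hausel-paper}, \cite[Theorem 0.2.1]{hausel-thesis}}]\label{main}
In every degree $k$, the forgetful map $j_\M:H^k_{cpt}(\M)\to H^k(\M)$ vanishes.
\end{theorem}

We know of three earlier proofs.

Hausel's proof builds the virtual Dirac bundle from a universal Higgs bundle and represents it by a map of vector bundles. It relates the degeneracy loci of this map to the components of the nilpotent cone, and applies Grothendieck--Riemann--Roch and Porteous' formula inductively. The component $\N$ is handled separately, using the vanishing of its Euler characteristic.

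Hausel and Rodriguez-Villegas \cite[Theorem 1.1.7]{hrv}, working with the $PGL_2$ version of $\M$, observed that it is enough to show that the middle cohomology of the character variety has no pure part. They deduced this from the generators and relations for the cohomology ring found by Hausel and Thaddeus \cite{ht1,ht2}. The whole pure part for $GL_n$ has recently been determined by Schiffmann and Vasserot \cite{sv}, using the $P=W$ theorem.

Heinloth \cite{heinloth} proved the vanishing for $PGL_n$ in every coprime degree. He deforms the components of the nilpotent cone other than $\N$ into nearby Hitchin fibres, and controls the limits by an ordering of the components. He too treats $\N$ by its Euler characteristic. For general $n$ he also has to prove that moduli spaces of stable chains are irreducible.

\subsection{Structure and results}

Let $\alpha\in H^2(\M)$ be the K\"ahler class. Our proof has two steps.
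\begin{itemize}
\item Every class in $H^m(\M)$ is a multiple of $\alpha$, because the circle action on $\M$ has no isolated fixed point (Proposition~\ref{divisible}).
\item On the character variety $\alpha$ has weight $4$, because it is non-zero on an algebraic torus (Proposition~\ref{weight}).
\end{itemize}
So $H^m$ has weights greater than $m$, while $H^m_{cpt}$ has weights at most $m$, and the map between them is zero.

This last comparison of weights is due to Hausel and Rodriguez-Villegas, whose proof is the closest to ours. The weight of $\alpha$ is also theirs,\footnote{Cf.\ \cite[\S4.1]{hrv}, and \cite{shende} for a generalization.} though we prove it directly. The new point is the first step, a few lines of Morse theory which replace the structure theory of the cohomology ring. We use no universal bundles, no generators or relations, no geometry of the nilpotent cone, and no Euler characteristic.

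Section~\ref{facts} states the classical results on which we rely. Section~\ref{numbers} contains the whole proof of Theorem~\ref{main}. Section~\ref{higher} is a supplement: with one more lemma, the same proof gives Heinloth's theorem in every rank.

\section{General facts}\label{facts}

\subsection{The circle action on $\M$}\label{circle}

The following is in \cite[\S\S6--7]{hitchin}. The space $\M$ has a K\"ahler form $\omega$, and we set $\alpha=[\omega]$. The circle action $(E,\Phi)\mapsto(E,e^{i\theta}\Phi)$ has a proper moment map $\mu\geq0$, which is a perfect Morse--Bott function.\footnote{Perfection is a general property of such moment maps, cf.\ \cite{frankel}.} Its critical manifolds, in increasing order of $\mu$, are compact complex submanifolds $F_0,\dots,F_{g-1}$. The minimum $F_0=\N$ has complex dimension $3g-3$ and index $\lambda_0=0$. For $d\geq1$, $F_d$ has complex dimension $2g-2d-1$ and index $\lambda_d=2(g+2d-2)$. Of these numbers we need only that
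\begin{equation}\label{numerics}
\dim_{\mathbb R}F_d+\lambda_d=m,\qquad \dim F_d>0,\qquad \lambda_d>2\ \text{ for } d\geq1.
\end{equation}

Let $\M_{\leq d}$ be the open set on which $\mu<\mu(F_{d+1})$, with $\M_{\leq-1}=\emptyset$ and $\M_{\leq g-1}=\M$. Perfection means that the Thom--Gysin sequences are short exact:
\begin{equation}\label{gysin}
0\to H^{k-\lambda_d}(F_d)\stackrel{\tau}{\longrightarrow}H^k(\M_{\leq d})\longrightarrow H^k(\M_{\leq d-1})\to0.
\end{equation}
Both maps commute with multiplication by classes restricted from $\M$.

We also use the classical fact that $b_2(\N)=1$.\footnote{Cf.\ \cite{newstead}, or \cite[\S9]{atiyah-bott} for every rank.}

\subsection{The character variety $\M_B$}\label{betti}

By the theorems of Hitchin \cite{hitchin} and Donaldson \cite{donaldson}, $\M$ is diffeomorphic to the smooth affine variety
$$\M_B=\Big\{(A_1,B_1,\dots,A_g,B_g)\in SL_2(\C)^{2g}:\ \prod_{i=1}^g[A_i,B_i]=-I\Big\}\Big/\text{conjugation}.$$
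The matrices are the holonomies, along standard generators, of a flat connection on $\Sigma\setminus\{p\}$, where $p$ is a fixed point.\footnote{Cf.\ \cite[\S\S1--2]{ht1} for a summary.} The diffeomorphism identifies $\N$ with the classes of $SU(2)$-connections. On $\N$ the form $\omega$ is that of Atiyah and Bott \cite[\S9]{atiyah-bott}. Thus if $u$ and $v$ are first order deformations of such a connection through flat $SU(2)$-connections, vanishing near $p$, then
\begin{equation}\label{form}
\omega(u,v)=c\int_\Sigma\tr(u\wedge v),
\end{equation}
where $c\neq0$ is a normalizing constant.

\subsection{Weights}

The groups $H^k(X)$ and $H^k_{cpt}(X)$ of a complex variety $X$ carry Deligne's mixed Hodge structures \cite{deligne}, and in particular increasing weight filtrations $W_\bullet$. We say that $V$ has weights $\geq w$ if $W_{w-1}V=0$, and weights $\leq w$ if $W_wV=V$. Weights add under tensor products. We use three standard properties.\footnote{Cf.\ \cite{peters-steenbrink}, or the summary in \cite[\S2.1]{hrv}.}
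\begin{itemize}
\item[(W1)] Algebraic pullbacks, the cup product and the forgetful map are morphisms of mixed Hodge structures. Every such morphism $\phi:V\to V'$ satisfies $\phi(W_wV)=\phi(V)\cap W_wV'$.
\item[(W2)] If $X$ is smooth, then $H^k(X)$ has weights $\geq k$ and $H^k_{cpt}(X)$ has weights $\leq k$.
\item[(W3)] $H^2(\C^*\times\C^*)$ is pure of weight $4$.
\end{itemize}
We identify the cohomology of $\M$ with that of $\M_B$. Weights always refer to the algebraic structure of $\M_B$.

\section{Intersection numbers}\label{numbers}

\subsection{The middle cohomology $H^m(\M)$}

\begin{proposition}\label{divisible}
$H^m(\M)=\alpha\cdot H^{m-2}(\M)$.
\end{proposition}

\begin{proof}
We prove the same statement for $\M_{\leq d}$ by induction on $d$, starting from the empty set. Let $x\in H^m(\M_{\leq d})$. By the inductive hypothesis and the surjectivity in \eqref{gysin}, there is $y\in H^{m-2}(\M_{\leq d})$ such that $x-\alpha y$ vanishes on $\M_{\leq d-1}$. Hence $x-\alpha y=\tau(z)$ for some $z\in H^{m-\lambda_d}(F_d)$.

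By \eqref{numerics}, $z$ is a class of top degree on $F_d$. Each component of $F_d$ is a compact K\"ahler manifold of positive dimension, so its top cohomology is spanned by a positive power of $\alpha$. Therefore $z=\alpha z'$ for some $z'$, and $x=\alpha\,(y+\tau(z'))$.
\end{proof}

\subsection{The K\"ahler class $\alpha$}

\begin{proposition}\label{weight}
$H^2(\M)$ has weights $\geq4$.
\end{proposition}

\begin{proof}
By \eqref{numerics} and \eqref{gysin} we have $H^2(\M)\cong H^2(\N)$, so $H^2(\M)$ is spanned by $\alpha$. Choose $P,Q\in SU(2)$ with $[P,Q]=-I$, for instance the unit quaternions $\mathbf i$ and $\mathbf j$, and put $D(s)=\diag(s,s^{-1})$. As $g\geq2$, we can define a morphism
$$f:\C^*\times\C^*\to\M_B,\qquad f(s,t)=\big(D(s),D(t),P,Q,I,\dots,I\big).$$
It suffices to show that $f^*\alpha\neq0$. Indeed $f^*$ is then injective on $H^2$, and (W1) and (W3) give $W_3H^2(\M)=0$.

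The compact torus $|s|=|t|=1$ is mapped into $\N$, and we compute its symplectic area. Let $S\subset\Sigma\setminus\{p\}$ be the first handle. This is a one-holed torus, with the base point on its boundary, which carries the first two generators and whose interior misses the others. Choose closed real $1$-forms $a$ and $b$, compactly supported in the interior of $S$, with periods $(1,0)$ and $(0,1)$ along these two generators. Then $\int_\Sigma a\wedge b=\pm1$.

Let $\nabla$ be a flat $SU(2)$-connection with holonomies $(I,I,P,Q,I,\dots,I)$. Over $S$ it has trivial holonomy, so the frame at the base point extends to a parallel frame on $S$. In this frame put $\xi=\diag(i,-i)$, and for real $x,y$ set
$$\nabla_{x,y}=\nabla-(xa+yb)\,\xi .$$
This connection is flat, agrees with $\nabla$ outside $S$, and represents $f(e^{ix},e^{iy})$. By \eqref{form} the pullback of $\omega$ to the compact torus is
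$$c\,\tr(\xi^2)\Big(\int_\Sigma a\wedge b\Big)\,dx\wedge dy=\mp2c\,dx\wedge dy .$$
Its integral is non-zero, so $f^*\alpha\neq0$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

By \eqref{numerics} and \eqref{gysin}, $H^k(\M)=0$ for $k>m$. By Poincar\'e duality, $H^k_{cpt}(\M)=0$ for $k<m$. So only $k=m$ remains.

By Proposition~\ref{divisible} the cup product
$$H^2(\M)\otimes H^{m-2}(\M)\to H^m(\M)$$
is surjective. By Proposition~\ref{weight} and (W2), its source has weights $\geq4+(m-2)=m+2$. By (W1) so does $H^m(\M)$. Using (W2) and (W1) once more,
$$j_\M\big(H^m_{cpt}(\M)\big)=j_\M\big(W_mH^m_{cpt}(\M)\big)\subset W_mH^m(\M)=0 .$$
This proves the theorem. \qed

\begin{remark}
1. The theorem holds over $\Z$. The affine variety $\M_B$ has the homotopy type of a complex of dimension at most $m$, so again only $k=m$ matters. With integer coefficients \eqref{gysin} is still exact in the middle. Hence $H^m(\M;\Z)$ can be generated by $\sum_d b_0(F_d)$ elements. By \eqref{gysin} this number is also its rank. So the group is torsion free and injects into $H^m(\M)$.

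2. The normal bundle of $\N$ in $\M$ is $T^*\N$, so the self-intersection number of $\N$ is $\pm\chi(\N)$. Thus $\chi(\N)=0$, which is an input in \cite{hausel-paper} and \cite{heinloth}, is here a consequence.
\end{remark}

\begin{example}
Morse theory alone does not force the vanishing. The space $T^*\mathbb P^1$ satisfies \eqref{numerics} with $m=2$ and is diffeomorphic to a smooth affine quadric. There $H^2$ has weight $2$, and the zero section has self-intersection $-2$. The parabolic toy model of \cite[\S4.2]{hausel-thesis} also has a non-zero intersection form. It has four isolated fixed points, and Proposition~\ref{divisible} fails for it.
\end{example}

\section{Higher rank}\label{higher}

In this section $n\geq2$ is arbitrary, $\deg\Lambda$ is coprime to $n$, and $\M$ and $\N$ are the corresponding moduli spaces in rank $n$. Now $m=(n^2-1)(2g-2)$.

\begin{theorem}\label{rankn}
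For every such $n$ and $\Lambda$, the map $j_\M:H^*_{cpt}(\M)\to H^*(\M)$ vanishes.
\end{theorem}

Taking invariants under the $n$-torsion of the Jacobian gives the theorem of \cite{heinloth}.

\subsection{The fixed points}

We recall the standard description.\footnote{Cf.\ \cite[\S4]{simpson} for the fixed points, \cite{biswas-ramanan} for the tangent space, and \cite{gothen}, \cite[\S4]{bgg} for the Morse theory.} As before, $\mu$ is a proper, perfect Morse--Bott function, with finitely many critical manifolds and with minimum $\N$. At a critical point outside $\N$ we have $E=E_1\oplus\dots\oplus E_l$ with $l\geq2$, and $\Phi$ is a sum of non-zero maps $E_i\to E_{i+1}\otimes K$. Let $U_k$ be the trace-free part of $\bigoplus_i\Hom(E_i,E_{i+k})$. The tangent space of $\M$ at this point is the direct sum of the spaces
$$T_k=\mathbb H^1\big(U_k\xrightarrow{[\Phi,\,\cdot\,]}U_{k+1}\otimes K\big).$$
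The summand $T_0$ is the tangent space of the critical manifold, and the index is $2\sum_{k>0}\dim_\C T_k$.

\begin{lemma}\label{fixed}
Every critical manifold satisfies \eqref{numerics}.
\end{lemma}

\begin{proof}
For $\N$ this is clear, so consider a critical point as above. Serre duality gives $T_k^*\cong T_{-k-1}$. Hence $2\sum_{k\geq0}\dim_\C T_k=m$, which is the first condition.

The bundle $E_l$ is a Higgs subbundle of $E$ and $E_1$ is a Higgs quotient, so $\deg\Hom(E_1,E_l)<0$ by stability. By Riemann--Roch, $T_{l-1}=H^1(\Hom(E_1,E_l))$ has dimension at least $g\geq2$. So the index is at least $4$, which gives the third condition.

For the second condition,\footnote{The use of semistability here is adapted from \cite[\S4]{bgg}.} suppose that $T_0=0$. Let $\mathcal A$ and $\mathcal C$ be the kernel and cokernel of the sheaf map $U_0\to U_1\otimes K$. The exact sequence
$$0\to H^1(\mathcal A)\to T_0\to H^0(\mathcal C)\to0$$
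gives $H^1(\mathcal A)=H^0(\mathcal C)=0$. Also $H^0(\mathcal A)=0$, because a stable Higgs bundle has only scalar endomorphisms. So $\deg\mathcal A=(g-1)\rank\mathcal A$. On the other hand $(\End E,[\Phi,\cdot\,])$ is semistable of degree $0$, since it inherits a Hermitian--Yang--Mills metric from $(E,\Phi)$ \cite[Theorem 1]{simpson}. As $\mathcal A$ is an invariant subsheaf, $\deg\mathcal A\leq0$. Hence $\mathcal A=0$.

Writing $n_i=\rank E_i$, we now have
$$0\leq2\rank\mathcal C=2\sum_{i<l}n_in_{i+1}-2\Big(\sum_i n_i^2-1\Big)=2-n_1^2-n_l^2-\sum_{i<l}(n_i-n_{i+1})^2 .$$
So every $n_i$ is $1$ and $\mathcal C$ is a torsion sheaf. Having no sections, $\mathcal C$ is zero. Therefore $\deg(U_1\otimes K)=\deg U_0=0$. Each summand $E_i^*\otimes E_{i+1}\otimes K$ of $U_1\otimes K$ is a line bundle with a non-zero section, so each has degree $0$. This gives
$$\deg E=n\deg E_1-n(n-1)(g-1),$$
which is divisible by $n$, a contradiction.
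\end{proof}

\subsection{Proof of Theorem~\ref{rankn}}

By Lemma~\ref{fixed}, everything that we used from Subsection~\ref{circle} holds in rank $n$. If several critical manifolds lie on one level of $\mu$, the first term of \eqref{gysin} is the direct sum of their contributions. Subsection~\ref{betti} holds with $SL_n(\C)$, $SU(n)$ and $\zeta I$ in place of $SL_2(\C)$, $SU(2)$ and $-I$, where $\zeta$ is a primitive $n$-th root of unity.\footnote{Cf.\ \cite{corlette}, \cite{simpson} and \cite[\S\S1--2]{ht1}.}

In the proof of Proposition~\ref{weight} take $D(s)=\diag(s,s^{-1},1,\dots,1)$ and $\xi=\diag(i,-i,0,\dots,0)$. For $P$ and $Q$ take the matrices $e_r\mapsto\zeta^re_r$ and $e_r\mapsto e_{r+1}$, with $r\in\Z/n$, rescaled to have determinant $1$. They lie in $SU(n)$ and satisfy $[P,Q]=\zeta I$. With these choices the proofs of Section~\ref{numbers} apply word for word. \qed

\begin{thebibliography}{HaTh2}

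\bibitem[At,Bo]{atiyah-bott} M. Atiyah, R. Bott. The Yang--Mills equations over Riemann surfaces, {\em Philos. Trans. Roy. Soc. London Ser. A} {\bf 308} (1983) 523--615

\bibitem[Bi,Ra]{biswas-ramanan} I. Biswas, S. Ramanan. An infinitesimal study of the moduli of Hitchin pairs, {\em J. London Math. Soc.} {\bf 49} (1994) 219--231

\bibitem[BGG]{bgg} S. Bradlow, O. Garc\'ia-Prada, P. Gothen. Surface group representations and $U(p,q)$-Higgs bundles, {\em J. Differential Geom.} {\bf 64} (2003) 111--170

\bibitem[Cor]{corlette} K. Corlette. Flat $G$-bundles with canonical metrics, {\em J. Differential Geom.} {\bf 28} (1988) 361--382

\bibitem[Del]{deligne} P. Deligne. Th\'eorie de Hodge II, III, {\em Publ. Math. I.H.E.S.} {\bf 40} (1971) 5--57, {\bf 44} (1974) 5--77

\bibitem[Don]{donaldson} S. Donaldson. Twisted harmonic maps and the self-duality equations, {\em Proc. London Math. Soc.} {\bf 55} (1987) 127--131

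\bibitem[Fra]{frankel} T. Frankel. Fixed points and torsion on K\"ahler manifolds, {\em Ann. of Math.} {\bf 70} (1959) 1--8

\bibitem[Goth]{gothen} P. Gothen. The Betti numbers of the moduli space of stable rank $3$ Higgs bundles on a Riemann surface, {\em Internat. J. Math.} {\bf 5} (1994) 861--875

\bibitem[Hau1]{hausel-paper} T. Hausel. Vanishing of intersection numbers on the moduli space of Higgs bundles, {\em Adv. Theor. Math. Phys.} {\bf 2} (1998) 1011--1040

\bibitem[Hau2]{hausel-thesis} T. Hausel. {\em Geometry of the moduli space of Higgs bundles}, Ph.D. thesis, Cambridge, 1998, arXiv:math/0107040

\bibitem[Ha,RV]{hrv} T. Hausel, F. Rodriguez-Villegas. Mixed Hodge polynomials of character varieties, {\em Invent. Math.} {\bf 174} (2008) 555--624

\bibitem[HaTh1]{ht1} T. Hausel, M. Thaddeus. Generators for the cohomology ring of the moduli space of rank $2$ Higgs bundles, {\em Proc. London Math. Soc.} {\bf 88} (2004) 632--658

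\bibitem[HaTh2]{ht2} T. Hausel, M. Thaddeus. Relations in the cohomology ring of the moduli space of rank $2$ Higgs bundles, {\em J. Amer. Math. Soc.} {\bf 16} (2003) 303--329

\bibitem[Hei]{heinloth} J. Heinloth. The intersection form on moduli spaces of twisted $PGL_n$-Higgs bundles vanishes, {\em Math. Ann.} {\bf 365} (2016) 1499--1526

\bibitem[Hit]{hitchin} N. Hitchin. The self-duality equations on a Riemann surface, {\em Proc. London Math. Soc.} {\bf 55} (1987) 59--126

\bibitem[New]{newstead} P. Newstead. Topological properties of some spaces of stable bundles, {\em Topology} {\bf 6} (1967) 241--262

\bibitem[Pe,St]{peters-steenbrink} C. Peters, J. Steenbrink. {\em Mixed Hodge structures}, Springer, 2008

\bibitem[Sc,Va]{sv} O. Schiffmann, E. Vasserot. On the pure part of the cohomology of character varieties, preprint, arXiv:2611.18560

\bibitem[Se,Se]{segal-selby} G. Segal, A. Selby. The cohomology of the space of magnetic monopoles, {\em Comm. Math. Phys.} {\bf 177} (1996) 775--787

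\bibitem[Sen]{sen} A. Sen. Dyon-monopole bound states, self-dual harmonic forms on the multi-monopole moduli space, and $SL(2,\Z)$ invariance in string theory, {\em Phys. Lett. B} {\bf 329} (1994) 217--221

\bibitem[She]{shende} V. Shende. The weights of the tautological classes of character varieties, {\em Int. Math. Res. Not.} (2017) 6832--6840

\bibitem[Sim]{simpson} C. Simpson. Higgs bundles and local systems, {\em Publ. Math. I.H.E.S.} {\bf 75} (1992) 5--95

\end{thebibliography}
\end{document}
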